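# Simplicity of the Lie conformal algebra of a vertex algebra, directly from locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Andrea proved that $[I,V]$ is a vertex ideal for every subspace $I$ of a vertex algebra $V$. It follows that the Lie conformal algebra of a simple vertex algebra is either abelian or an irreducible central extension of a simple one. We prove his theorem by a single descending induction on the coefficients of the locality axiom. The proof uses nothing beyond the definition of a vertex algebra.

## 1. Definitions and statements

We use the definitions of [D1]. As there, the prefix "super" is understood throughout. Thus subspaces and ideals are $\mathbb Z/2$-graded, which is no condition when $V$ is purely even (see also Remark 3). We write $|a|$ for the parity of a homogeneous vector $a$.

A *vertex algebra* is a complex vector space $V$ with an even vector $\mathbf 1$, an even operator $T$, and a parity-preserving linear map
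$$a\longmapsto Y(a,z)=\sum_{m\in\mathbb Z}a_{(m)}z^{-m-1},\qquad a_{(m)}\in\operatorname{End}V,$$
subject to the following axioms.

- **Field axiom.** For $a,c\in V$, we have $a_{(m)}c=0$ for all sufficiently large $m$.
- **Locality.** For homogeneous $a,b\in V$ there is $N\ge0$ such that
$$(w-z)^N\,Y(b,w)Y(a,z)=(-1)^{|a||b|}(w-z)^N\,Y(a,z)Y(b,w).$$
- **Translation.** $[T,Y(a,z)]=Y(Ta,z)=\frac{d}{dz}Y(a,z)$. In coefficients, $[T,a_{(m)}]=(Ta)_{(m)}=-m\,a_{(m-1)}$.
- **Vacuum.** $Y(\mathbf 1,z)=\mathrm{id}_V$ and $Y(a,z)\mathbf 1\in a+zV[[z]]$.

For subspaces $A,B\subset V$ put
$$A\cdot B=\operatorname{span}\{a_{(m)}b: a\in A,\ b\in B,\ m\in\mathbb Z\},$$
$$[A,B]=\operatorname{span}\{a_{(m)}b: a\in A,\ b\in B,\ m\ge 0\}.$$
An *ideal* of $V$ is a $T$-stable subspace $J$ with $V\cdot J\subset J$. The vertex algebra is *simple* if its only ideals are $0$ and $V$.

The underlying Lie conformal algebra $V^{\rm Lie}$ is $V$ with $\partial=T$ and $[a_\lambda b]=\sum_{m\ge0}\lambda^m a_{(m)}b/m!$. Its ideals are the $T$-stable subspaces $I$ with $[V,I]\subset I$. One of them is the centre
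$$Z=\{a\in V: a_{(m)}V=0\text{ for all }m\geq 0\}.$$
A Lie conformal algebra is *simple* if it is nonabelian and has only the trivial ideals. A central extension is *irreducible* if it equals its derived algebra.

**Theorem** ([D1, Theorem 5.1]). *Let $V$ be a vertex algebra and $I\subset V$ a subspace. Then $[I,V]$ is an ideal of $V$.*

**Corollary** ([D1, Corollary 5.1]). *Let $V$ be a simple vertex algebra. Then either $V^{\rm Lie}$ is abelian, or it is an irreducible central extension of a simple Lie conformal algebra.*

No finiteness condition, weight grading or conformal vector is assumed.

## 2. Previous work and what is new

Both statements are due to D'Andrea. His proof in [D1], the simplest earlier proof that I know of, has four steps.

1. It quotes Borcherds' commutator formula
$$[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(m+n-j)},$$
which is a nontrivial consequence of the axioms above (see [K]).
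2. It sums this formula into a generalized Wick identity, which for even elements reads
$$[a_\lambda Y(b,z)c]=e^{\lambda z}Y([a_\lambda b],z)c+Y(b,z)[a_\lambda c].$$
3. It separates the two terms on the right by a lemma on expressions $e^{\lambda z}p(\lambda)+q(\lambda)$. The lemma rests on the nonvanishing of the determinant of the matrix $\bigl(1/(N+j-i)!\bigr)_{i,j}$.
4. This gives $[I,V]\cdot V\subset[I,V]$, which is converted into the ideal property using the vacuum and skew-symmetry.

In [D2, §3.1], D'Andrea quotes this argument and observes that the simple quotient is *strongly simple*. In [D3, Lemma 3.1], he records the refinement $[A,B]\cdot C\subset[A,B\cdot C]$ for $T$-stable $B$ and $C$.

**What is new here is the proof, which dispenses with all four steps.** The original argument multiplies $[I,V]$ by $V$ on the right, so it must control the iterates $(a_{(j)}b)_{(n)}c$. We multiply on the left. Then only compositions $b_{(n)}a_{(m)}c$ occur, and locality is already a triangular recursion for them. The two later refinements also follow (Remarks 1 and 2).

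Cancelling the locality factor against a truncated series is a standard device. It appears, for example, in proofs that a simple vertex operator algebra has no zero divisors; compare [DL, Proposition 11.9] and [LL, §4.5]. The induction below is a cancellation of this kind, applied to the polar part of $Y(a,z)$ modulo $[I,V]$.

## 3. The proofs

**Proof of the Theorem.** Put $J=[I,V]$. It is spanned by the vectors $a_{(m)}c$ with $m\ge0$ and with $a\in I$, $c\in V$ homogeneous. Fix such $a$ and $c$. For $m\geq0$, the translation axiom gives
$$T\,a_{(m)}c=a_{(m)}Tc-m\,a_{(m-1)}c\in J,$$
the last term being zero when $m=0$. So $J$ is $T$-stable.

Now fix a homogeneous $b\in V$. It remains to show, for every $m\ge 0$, that
$$b_{(n)}a_{(m)}c\in J\quad\text{for all }n\in\mathbb Z. \tag{$P_m$}$$
We use descending induction on $m$. For all large $m$, the statement $(P_m)$ holds because $a_{(m)}c=0$.

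Let $m\ge0$, and assume $(P_{m'})$ for all $m'>m$. Apply the locality axiom to $c$ and take the coefficient of $z^{-m-1}w^{N-n-1}$:
$$\sum_{i=0}^N(-1)^i\binom Ni\, b_{(n-i)}a_{(m+i)}c\;=\;(-1)^{|a||b|}\sum_{i=0}^N(-1)^i\binom Ni\, a_{(m+i)}b_{(n-i)}c. \tag{1}$$
Every term on the right lies in $J$, since $a\in I$ and $m+i\ge0$. Every term on the left with $i\ge1$ lies in $J$, by $(P_{m+i})$. Hence the remaining term, $b_{(n)}a_{(m)}c$, lies in $J$. ∎

The Corollary follows as in [D1]. We use the fact that in any Lie conformal algebra, skew-symmetry of the bracket gives $[A,B]=[B,A]$ for $\partial$-stable subspaces $A$ and $B$.

**Proof of the Corollary.** Suppose that $V^{\rm Lie}$ is not abelian, so $Z\ne V$. If a subspace $I$ is not contained in $Z$, then $[I,V]$ is a nonzero ideal of $V$ by the Theorem. Since $V$ is simple,
$$[I,V]=V\qquad\text{whenever } I\not\subset Z. \tag{2}$$
In particular $[V,V]=V$. Moreover, if $I\not\subset Z$ is an ideal of $V^{\rm Lie}$, then $V=[I,V]=[V,I]\subset I$. Thus every proper ideal of $V^{\rm Lie}$ is central, and $V^{\rm Lie}/Z$ has only the trivial ideals.

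This quotient is nonzero and equals its derived algebra, so it is nonabelian and hence simple. The central extension $V^{\rm Lie}\to V^{\rm Lie}/Z$ is irreducible because $[V,V]=V$. ∎

## 4. Complements

Nothing in this section is needed for the proofs above.

**Remark 1 (strong simplicity).** Let $V$ be simple with $V^{\rm Lie}$ nonabelian, and put $R=V^{\rm Lie}/Z$. Taking $I$ one-dimensional in (2) gives $[\mathbb Cr,R]=R$ for every nonzero homogeneous $r\in R$. For purely even $V$, this is the strong simplicity asserted in [D2, Theorem 3.1].

**Remark 2 (three subspaces, and modules).** Let $A,B,C$ be subspaces of $V$, not necessarily $T$-stable. For homogeneous $a\in A$, $b\in B$, $c\in C$ and $m\ge0$, the right side of (1) lies in $[A,B\cdot C]$. The same induction, with $J=[A,B\cdot C]$, therefore proves
$$B\cdot[A,C]\subset[A,B\cdot C].$$
If $B$ and $C$ are $T$-stable, then so is $[A,B]$. By skew-symmetry, the product of $T$-stable subspaces is commutative. We thus recover [D3, Lemma 3.1]:
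$$[A,B]\cdot C=C\cdot[A,B]\subset[A,C\cdot B]=[A,B\cdot C].$$

The induction uses only the field axiom and locality, so it also applies when $c$ lies in a $V$-module $M$. It shows that $\operatorname{span}\{a_{(m)}c: a\in I,\ c\in M,\ m\ge0\}$ is a submodule of $M$.

**Remark 3 (the parity convention).** In the super case, the subspace $I$ in the Theorem must be read as graded, since the statement is otherwise false.

To see this, let $S=\mathbb C[x]\otimes\Lambda(\xi,\eta)$, with $x$ even and $\xi,\eta$ odd, regarded as a commutative vertex algebra with $T=0$. Let $h$ be a noncentral element of a purely even vertex algebra $F$. Take $V=S\otimes F$, $u=x+\xi$ and $I=\mathbb C(u\otimes h)$. Then $[I,V]=uS\otimes[\mathbb Ch,F]$. If this were stable under $(\eta\otimes\mathbf 1)_{(-1)}$, we would have $2\xi\eta=u\eta-\eta u\in uS$. Multiplying on the left by $x-\xi$ would give $2x\xi\eta\in x^2S$, which is false.

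The Corollary, however, remains true if ungraded ideals are allowed in both notions of simplicity. Let $\sigma$ be the parity involution of $V=V_0\oplus V_1$, and let $I$ be $T$-stable but possibly ungraded. Skew-symmetry gives
$$[V,I]=[I,V_0]+[\sigma I,V_1].$$
For inhomogeneous $a$, identity (1) holds with $(-1)^{|a||b|}a$ replaced by $\sigma^{|b|}a$ on the right. The induction then gives
$$b_{(n)}[\sigma^kI,V_k]\subset[\sigma^{k+|b|}I,V_{k+|b|}]\qquad(k\in\mathbb Z/2).$$
So the $T$-stable space $[V,I]$ is an ideal of $V$. If $V$ is simple and $I$ is a proper ideal of $V^{\rm Lie}$, then $[V,I]\subset I$ forces $[V,I]=0$. Hence $I$ is central, and the rest of the proof is unchanged.
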